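\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Pl{{\mathbb P}^1}
\def\cC{{\mathcal C}}
\def\cX{{\mathcal X}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\Hb{\overline{\mathcal H}}
\def\Mb{\overline{\mathcal M}}
\def\e{\epsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The Hodge class over the integers]{Tau function and the Hodge class on Hurwitz spaces over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kokotov, Korotkin and Zograf expressed the Hodge class on the complex space of admissible covers through the boundary divisors. We extend their formula to ${\rm Spec}\,\Z$, including the wild primes and the infinite place, for covers of degree $d$ of any curve with any ramification. At a prime $p$ the formula acquires an explicit wild term. For simple covers of $\Pl$ of degree $d\geq3$ and any genus, this term can be dispensed with if and only if $p>d$. For covers of a punctured curve of Euler characteristic $-\chi$, we obtain a formula for the Faltings height with error $O(\chi d^2)$, uniformly on the Hurwitz space. This order of error is optimal.
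\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Hb_{g,d}$ be the space of admissible covers of genus $g$ and degree $d$, with $n=2g+2d-2$ simple branch points. By computing the divisor of the isomonodromic tau function, Kokotov, Korotkin and Zograf \cite{KKZ} proved that over $\C$
\begin{equation}\label{kkz}
\lambda=\sum_{k=2}^{g+d-1}\ \sum_{\mu=[m_1,\dots,m_r]}\ \prod_{j=1}^r m_j
\left(\frac{k(n-k)}{8(n-1)}-\frac{c(\mu)}{12}\right)\delta_\mu^{(k)},
\end{equation}
where $c(\mu)=d-\sum_j 1/m_j$. Van der Geer and Kouvidakis \cite{GK} found an algebraic proof and allowed one point of higher ramification. Hodge classes of more general covers are treated in \cite{BR}, in characteristic prime to the order of the monodromy group, and in \cite{LMN}. For unordered branch points, all rational divisor classes are now known to come from the boundary \cite{We}, after earlier work in \cite{DP,LL}.

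Hurwitz spaces and the Hodge bundle are defined over $\Z$, so one may ask what becomes of \eqref{kkz} there. At a prime $p\leq d$ a cover can have inseparable reduction even when its branch points stay apart, and admissible covers no longer describe the degenerations. For $d=2$, where \eqref{kkz} is the formula of Cornalba and Harris, the question was studied by Kausz \cite{Ka} and Yamaki \cite{Ya}. For arbitrary $d$, Javanpeykar \cite{J} bounded the arithmetic degree of $\lambda$, that is, the Faltings height, from above in terms of $d$ and the branch points.

Here we compute the divisor of the tau function at all places, for any degree, any ramification and any target curve. At a finite place the answer is the one predicted by \eqref{kkz}, plus a term $W$ which we express through the different of the stable reduction. At the infinite place we determine the norm of the tau function up to a factor $\exp O(\chi d)$, where $-\chi$ is the Euler characteristic of the punctured target. This estimate holds on the whole Hurwitz space, and its constant is absolute.

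The method combines several known tools. The comparison of the Mumford isomorphisms of source and target follows \cite{BR,GK}, and the metrized setting is close to that of Freixas \cite{Fr}. The function $u$ below is a form of the different function of Cohen, Temkin and Trushin \cite{CTT}. Its upper bound is a case of a lemma of Lenstra used in \cite{J}. For a fixed genus, the degeneration of the determinant of the Laplacian is classical \cite{Wo,BB}; what we need in addition is uniformity in the topology.

Section 2 defines the tau function over any field and describes the stable reduction of a cover. Section 3 gives its order at a finite place (Theorem 1, which contains \eqref{kkz}), its norm at an infinite place (Theorem 2), and the resulting formulas for the Hodge class (Corollary 1 and Theorem 3). Theorem 4 shows that, already for the spaces of \cite{KKZ}, the set of exceptional primes and the order of the error cannot be improved. We do not claim that the numerical constants are best possible. All implied constants are absolute.

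\section{Tau function over an arbitrary field}

\subsection{Branched covers}

Let $X$ be a smooth projective geometrically connected curve of genus $h$ over a field $K$. Let $Z=\{z_1,\dots,z_n\}\subset X(K)$, and assume that $\chi=2h-2+n>0$. A {\em cover} is a finite morphism $f:C\to X$ of degree $d$ from such a curve of genus $g$, which is \'etale outside $Z$ and tamely ramified over $Z$. Tameness is automatic in characteristic $0$, and nothing will be assumed about the reduction of $f$. The set $Z$ may contain points that are not branch points. We freely replace $K$ by finite extensions.

Put $S=f^{-1}(Z)_{\rm red}$, and let $e_x$ be the ramification index at $x\in S$. Let $\mu_i$ be the ramification type over $z_i$, and put $c_i=c(\mu_i)$. We call $f$ {\em simple} if $X=\Pl$ and all $\mu_i=[2,1^{d-2}]$. In that case $c_i=3/2$.

Write $\Omega_X=\omega_X(Z)$ and $\Omega_C=\omega_C(S)$. The differential of $f$ is an isomorphism $J:f^*\Omega_X\to\Omega_C$. We denote by $\psi_i$ and $\psi_x$ the cotangent lines at $z_i$ and $x$, and put $\lambda_C=\det H^0(C,\omega_C)$.

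\subsection{Definition of the tau function}

Let $\langle\,\cdot\,,\cdot\,\rangle$ be the Deligne pairing \cite{De}. We use the Mumford isomorphism
\begin{equation}\label{mum}
\lambda_C^{12}\cong\langle\omega_C,\omega_C\rangle,
\end{equation}
normalized over $\Z$ up to sign, and two of its properties; see \cite{De,MB1,GS,Fr}.

(M1) For a semistable model over a discrete valuation ring, a generator of $\langle\omega,\omega\rangle$ has order in $\lambda^{12}$ equal to the sum of the thicknesses of the nodes.

(M2) Let $K=\C$. Give $\lambda_C$ the $L^2$ metric, and give $C$ any smooth conformal metric. If $s$ corresponds to $s'$ under \eqref{mum}, then
$$\log\|s\|=\log\|s'\|+6\cF(C)+O(g+1),\qquad \cF(C)=\log\frac{\det'\Delta_C}{{\rm Area}(C)}.$$

Residues trivialize $\Omega_C$ along $S$. Therefore
\begin{equation}\label{adj}
\langle\Omega_C,\Omega_C\rangle
=\langle\omega_C,\omega_C\rangle\otimes\langle\omega_C,\cO(S)\rangle\otimes\langle\Omega_C,\cO(S)\rangle
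\cong\langle\omega_C,\omega_C\rangle\otimes\bigotimes_{x\in S}\psi_x.
\end{equation}
The same isomorphisms hold for $X$. The cover itself gives
\begin{equation}\label{pull}
\langle\Omega_X,\Omega_X\rangle^d\cong\langle f^*\Omega_X,f^*\Omega_X\rangle\cong\langle\Omega_C,\Omega_C\rangle,
\qquad \psi_i\cong\psi_x^{e_x}\quad(f(x)=z_i).
\end{equation}
Together, \eqref{mum}--\eqref{pull} trivialize the $\Q$-line
$$\cL_f=\lambda_C^{12}\otimes\lambda_X^{-12d}\otimes\bigotimes_{i=1}^n\psi_i^{-c_i}.$$
We call this trivialization the {\em tau function} $\tau_f$. Fractional exponents are understood after passing to a tensor power, and roots of unity are ignored. The construction works in smooth families and commutes with base change. Its relation to the tau function of \cite{KKZ} is explained in Section 3.3.

\subsection{Stable reduction of a cover}

Let $K$ carry a discrete valuation $v$. We may assume that $K$ is complete with algebraically closed residue field, and that $(X,Z)$ and $(C,S)$ have stable models $\cX$ and $\cC$. Nodes and marked points of the closed fibres are called {\em special}.

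At a closed point of $\cX$ we choose an \'etale local coordinate $F$. At a marked point it is to vanish on the section, and at a node it is one of the two coordinates in the equation $FF'=\varpi$. Then $\Omega_\cX$ is generated by $dF/F$ at special points and by $dF$ elsewhere. The following fact is known, cf.\ \cite{Li}.

\begin{lemma}
The cover extends to a morphism $f:\cC\to\cX$, not necessarily finite.
\end{lemma}

\begin{proof}
By semistable reduction, $f$ extends to some semistable pointed model. Suppose that a non-special point of a component $Y$ maps to a special point. The pullback of $F$ (and of $F'$, at a node) vanishes at this point and has no horizontal zeros through it. Hence it vanishes along $Y$, and $Y$ is contracted. So a non-contracted component, with its special points removed, dominates a hyperbolic curve and is itself stable. Thus $f$ contracts all unstable components and factors through $\cC$.
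\end{proof}

Let $T$ and $\Gamma$ be the dual graphs of $\cX$ and $\cC$. An {\em edge} corresponds to a node and has its thickness $v(\varpi)$ as length. A {\em leg} corresponds to a marked point and is an infinite ray. We write $L_\gamma$ for the length of an edge $\gamma$ of $T$, and $|T|$, $|\Gamma|$ for the total lengths of the edges. For a vertex $a$ of $\Gamma$ with component $C_a$, put
$$\kappa_a=\deg\Omega_\cC|_{C_a}=2g_a-2+{\rm val}(a)\geq1,\qquad \kappa'_a=\deg f^*\Omega_\cX|_{C_a}\geq0.$$
Define $\kappa_y$ in the same way for vertices $y$ of $T$. If $C_a$ maps with degree $d_a$ onto the component $y$, then $\kappa'_a=d_a\kappa_y$. Moreover $\sum_a\kappa'_a=\chi d$.

The cover induces a map $t:\Gamma\to T$. If $C_a$ is contracted to a special point, then $t(a)$ is the point of the corresponding edge or leg whose coordinate is the valuation of $f^*F$ along $C_a$. Otherwise $t(a)$ is the vertex whose component contains $f(C_a)$. On each edge or leg $\e$ the map $t$ is linear, with an integer slope of absolute value $m_\e$. On the leg $x$ this slope is $e_x$. We write $a_x$ for the vertex carrying this leg, and $t_x$ for the coordinate of $t(a_x)$ on the leg $f(x)$.

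The slopes above a general point $y\in T$ form a partition $\mu(y)$ of $d$. At a vertex $a$ above an interior point of an edge or leg, the incoming and outgoing slopes have equal sums. Indeed, they are the orders of the poles and zeros of the rescaled function $f^*F$ on $C_a$. Let $\Gamma_0$ be the union of the edges with $m_\e=0$.

Finally, let $u(a)$ be the valuation along $C_a$ of $J$, viewed as a section of $\Omega_\cC\otimes f^*\Omega_\cX^{-1}$. We extend $u$ linearly over the edges and as a constant over the legs, and put
$$\cD=\sum_a\kappa'_a\,u(a).$$
Integrals over $\Gamma$ are taken over the edges only.

\begin{lemma}\label{lu}
The function $u$ has the following properties:\\
(i) $u\geq0$ and $u(a_x)=v(e_x)$;\\
(ii) its outgoing slopes at $a$ are integers with sum $\kappa_a-\kappa'_a$, so that
\begin{equation}\label{energy}
\int_\Gamma u'^2=\sum_a(\kappa'_a-\kappa_a)\,u(a);
\end{equation}
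(iii) its slope on every edge of $\Gamma_0$ is non-zero;\\
(iv) if $C_a$ is not contracted, then $u(a)\leq v(d_a)$.
\end{lemma}

\begin{proof}
(i) At the generic point of $C_a$ the function $f^*F$ is an integral constant times a unit. So $f^*dF$ and $f^*(dF/F)$ are regular there. Along the section $x$, the map $J$ multiplies residues by $e_x$.

(ii) Since $J$ has no zeros on the generic fibre, its rescaled restriction to $C_a$ has zeros and poles only at the nodes. Their orders are the outgoing slopes. Summation by parts gives \eqref{energy}.

(iii) On the annulus of the edge write $f^*F=\sum b_j\zeta^j$. In terms of the generator $d\zeta/\zeta$, the section $J$ is either $\sum jb_j\zeta^j$, or this series divided by $f^*F$. In the second case $|f^*F|$ is constant, because $m_\e=0$. The series has no zeros on the annulus, so one of its terms dominates throughout. The exponent $j$ of that term is the slope of $u$, and it cannot be $0$.

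(iv) The completed local rings at the generic points of $C_a$ and $f(C_a)$ form an extension of degree $d_a$. Both have the same uniformizer as $K$, and the different is generated by $J$. Choose $b\in K$ with $v(b)=u(a)$. Then $b^{-1}$ lies in the inverse different, so its trace $d_a/b$ is integral.
\end{proof}

\section{Divisor of the tau function}

\subsection{Order of the tau function at a finite place}

The stable models define a lattice in $\cL_f$, and hence a number $\ord\tau_f$. Put $c(y)=c(\mu(y))$, a piecewise constant function on $T$. For an edge $\gamma$, let $c_\gamma$ be its value at the midpoint, or the mean of the one-sided limits if it jumps there. When the reduction is an admissible cover, $c_\gamma=c(\mu)$ for the ramification type $\mu$ over the node. Let $c_*$ be the function equal to $c_\gamma$ on $\gamma$ and to $c_i$ on the leg $z_i$. Then $c-c_*$ has compact support.

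\begin{theorem}\label{fin}
For every cover over a discretely valued field,
\begin{equation}\label{main}
\ord\tau_f=-\sum_\gamma c_\gamma L_\gamma+W(f),
\end{equation}
where
$$W(f)=\sum_a(\kappa_a+\kappa'_a)\,u(a)+|\Gamma_0|-\int_T(c-c_*)\,dy.$$
The wild term satisfies
\begin{equation}\label{bound}
-\tfrac72\,\cD\leq W(f)\leq\tfrac{13}2\,\cD,\qquad 0\leq\cD\leq\chi d\max_{1\leq m\leq d}v(m).
\end{equation}
In particular, $W(f)=0$ if all non-contracted components of $\cC$ map separably. This is always so in residue characteristic $0$ or $p>d$.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lord}
We have
\begin{equation}\label{ord}
\ord\tau_f=\sum_a(\kappa_a+\kappa'_a)\,u(a)-\sum_{x\in S}\frac{t_x}{e_x}+|\Gamma|-d\,|T|.
\end{equation}
\end{lemma}

\begin{proof}
The isomorphism \eqref{adj} and the first isomorphism in \eqref{pull} hold over the valuation ring. By (M1), the two Mumford isomorphisms contribute $|\Gamma|-d|T|$. The divisor $V$ of $J$ is vertical, and
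$$\langle\Omega_\cC,\Omega_\cC\rangle\otimes\langle f^*\Omega_\cX,f^*\Omega_\cX\rangle^{-1}
=\langle\Omega_\cC\otimes f^*\Omega_\cX,\cO(V)\rangle.$$
The trivialization of this line given by $J$ has order $\sum(\kappa_a+\kappa'_a)u(a)$. Finally, a generator of $\psi_i$ has order $t_x$ in $\psi_x^{e_x}$. So the trivialization of the remaining factor $\psi_i^{1/e_x}\otimes\psi_x^{-1}$ has order $-t_x/e_x$.
\end{proof}

\begin{lemma}\label{ljump}
We have $\left|\int_T(c-c_*)\,dy\right|\leq\frac92\cD$.
\end{lemma}

\begin{proof}
Let $\rho_a$ be the distance from $t(a)$ to the nearest vertex of $T$. The jumps of $c$ inside edges and legs come from the vertices $a$ with $\rho_a>0$. Suppose that the non-zero slopes of $t$ at such a vertex form two partitions of $m$, with $r$ and $r'$ parts. Then $\kappa_a\geq r+r'-2$. The sum of the reciprocals of $r$ positive integers with sum $m$ lies between $1/m$ and
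$$r-1+\frac1{m-r+1}=\frac1m+(r-1)\left(1+\frac1{m(m-r+1)}\right)\leq\frac1m+\frac32(r-1).$$
So $a$ contributes at most $\frac32\kappa_a$ in absolute value to the jump. Integrating by parts on each leg and on each half of an edge, we get
\begin{equation}\label{j1}
\left|\int_T(c-c_*)\,dy\right|\leq\frac32\sum_a\kappa_a\rho_a.
\end{equation}

On a given edge or leg of $T$, consider $D(y)=\sum_\e m_\e u(y_\e)$, where $y_\e\in\e$ are the preimages of a general point $y$. This function is non-negative. It extends continuously because the slopes of $t$ balance at each vertex. Its derivative is the sum of the slopes of $u$ at the points $y_\e$, taken in the direction of increasing $y$.

By Lemma \ref{lu}(ii), the jump of $D'$ at an interior point $y$ equals $\sum_{t(a)=y}\kappa_a$. Here we use that $\kappa'_a=0$ for these vertices, and that the two ends of an edge of $\Gamma_0$ cancel. Hence the vertices above a leg contribute $D(0)-D(\infty)$ to $\sum\kappa_a\rho_a$. Those above an edge of length $L$ contribute $D(0)+D(L)-2D(L/2)$.

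At a vertex $y$ of $T$, the limit of $D$ in every direction is $D_y=\sum d_au(a)$, summed over the components that dominate $y$. Since ${\rm val}(y)\leq\kappa_y+2\leq3\kappa_y$, we obtain
$$\sum_a\kappa_a\rho_a\leq\sum_y{\rm val}(y)D_y\leq3\sum_y\kappa_yD_y=3\cD.$$
Together with \eqref{j1}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
The preimage in $\Gamma\setminus\Gamma_0$ of a segment $dy$ has length $(d-c(y))\,dy$. Integrate over the edges of $T$ and over long initial segments of its legs. This gives
$$|\Gamma|-|\Gamma_0|-\sum_x\frac{t_x}{e_x}=d\,|T|-\sum_\gamma c_\gamma L_\gamma-\int_T(c-c_*)\,dy,$$
and \eqref{main} follows from Lemma \ref{lord}.

By Lemma \ref{lu}(iii) we have $|\Gamma_0|\leq\int_\Gamma u'^2$. Then \eqref{energy} and $u\geq0$ give
$$\cD\leq\sum_a(\kappa_a+\kappa'_a)\,u(a)+|\Gamma_0|\leq2\cD.$$
With Lemma \ref{ljump} this bounds $W$. The bound for $\cD$ follows from Lemma \ref{lu}(iv). Finally, $u(a)=0$ on any non-contracted component that maps separably.
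\end{proof}

\begin{remark}
Formula \eqref{main} also holds for separable covers that are wildly ramified over a field of characteristic $p$. In that case $J$ has additional zeros along $S$. There both $\Omega_\cC$ and $f^*\Omega_\cX$ are trivialized by residues, so \eqref{pull} and Lemma \ref{lord} are unaffected. Only the estimates use tameness.
\end{remark}

\subsection{Asymptotics of the tau function at an infinite place}

Let $K=\C$, and give $X\setminus Z$ its complete hyperbolic metric. Near $z_i$ this metric is $|dq|/(|q|\log|q|^{-1})$ for a local coordinate $q$. We give $\psi_i$ the Wolpert metric $\|dq\|=1$, and the Hodge lines their $L^2$ metrics. This defines $\|\tau_f\|$.

Call a simple closed geodesic $\gamma$ {\em short} if its length $\ell_\gamma$ is less than $1/2$. Short geodesics are disjoint, so there are $O(\chi)$ of them. Put $L_\gamma=2\pi^2/\ell_\gamma$ and $c_\gamma=c(\mu)$, where $\mu$ is the cycle type of the monodromy along $\gamma$. Give each component of $f^{-1}(\gamma)$ the weight $\log L_\gamma$. Let $\Lambda(C)$ be the largest total weight of a collection of such curves whose complement in $C$ is connected. Define $\Lambda(X)$ in the same way using the identity cover. Thus $\Lambda(\Pl)=0$.

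\begin{theorem}\label{inf}
For every complex cover,
$$-\log\|\tau_f\|=-\sum_{\gamma\ {\rm short}}c_\gamma L_\gamma-6\Lambda(C)+6d\,\Lambda(X)+O(\chi d).$$
\end{theorem}

We first estimate the functional $\cF$ of (M2). A surface has {\em bounded geometry} if its curvature and each of its covariant derivatives are bounded, and its injectivity radius is bounded below, by absolute constants.

\begin{lemma}\label{lthick}
Let $Y$ be a closed connected surface of bounded geometry and area $A$, with non-zero Laplace eigenvalues $\sigma_1\leq\sigma_2\leq\cdots$. Then
$$\sum_k\log^+(1/\sigma_k)=O(A),\qquad\cF(Y)=O(A).$$
\end{lemma}

\begin{proof}
The local expansion of the heat kernel gives
$$\Theta(s)={\rm Tr}\exp(-s\Delta)=\frac A{4\pi s}+\frac{\chi_{\rm top}(Y)}6+O(As),\qquad 0<s\leq1.$$
In particular $\Theta(1)=O(A)$, and only $O(A)$ eigenvalues are less than $1$.

We use the standard discretization of $Y$. Cover it by $N=O(A)$ balls of a small fixed radius, centred at a maximal separated set. Their intersection graph is connected and has bounded valence. Let $0=\nu_0<\nu_1\leq\dots\leq\nu_{N-1}$ be the eigenvalues of its Laplacian. If $\varphi_j$ are the means of a function $\varphi$ over the balls, the Poincar\'e inequality gives
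$$\sum_{j\sim k}(\varphi_j-\varphi_k)^2\ll\int|\nabla\varphi|^2,\qquad
\int\varphi^2\ll\sum_j\varphi_j^2+\int|\nabla\varphi|^2.$$
By the minimax principle, $1/\sigma_k\ll1+1/\nu_k$ for $0<k<N$, and $1/\sigma_k\ll1$ for $k\geq N$. The $\nu_k$ are bounded above, and $\prod_{k>0}\nu_k\geq1$ by the matrix-tree theorem. So $\sum_{k>0}\log^+(1/\nu_k)=O(N)$, which proves the first assertion.

The expansion of $\Theta$ also gives
$$-\log{\det}'\Delta=\int_1^\infty(\Theta(s)-1)\frac{ds}s+O(A).$$
The integral lies between $0$ and $\sum_k\bigl(\log^+(1/\sigma_k)+\exp(-\sigma_k)\bigr)=O(A)$.
\end{proof}

Next, fix a compact surface $Y_0$, possibly disconnected, with disjoint flat cylindrical collars of width $1$ along its boundary. Join the boundary circles in pairs by flat cylinders of circumferences $2\pi m_j$, $m_j\geq1$, and lengths $L_j\geq1$. Call the result $Y(L)$, and write $Y(1)$ when all $L_j=1$.

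\begin{lemma}\label{lcyl}
If $Y(1)$ is connected and has bounded geometry and area $A$, then
$$\cF(Y(L))=-\sum_j\frac{L_j}{6m_j}+\max_I\sum_{j\in I}\log L_j+O(A),$$
where $I$ runs over the sets of cylinders with connected complement.
\end{lemma}

\begin{proof}
Cut $Y(L)$ along $\partial Y_0$. By the gluing formula \cite[Theorem B$^*$]{BFK}, $\exp\cF(Y(L))$ is, up to a factor independent of $L$, the product of the Dirichlet determinants of the pieces and of $\det'R$. Here $R$ is the sum of the Dirichlet-to-Neumann operators of the two sides. It acts on the functions on $\partial Y_0$ orthogonal to the constants.

Separation of variables gives the Dirichlet determinant of a cylinder:
$$\frac L{\pi m}\exp\Bigl(-\frac L{6m}\Bigr)\prod_{k\geq1}\bigl(1-\exp(-2kL/m)\bigr)^2
=L\exp\Bigl(-\frac L{6m}+O(m)\Bigr).$$
On the Fourier mode $k\neq0$, the Dirichlet-to-Neumann operator of the cylinder has eigenvalues $\nu\tanh(\nu L/2)$ and $\nu\coth(\nu L/2)$, where $\nu=|k|/m$. On the zero mode its eigenvalues are $0$ and $2/L$. Let $\phi_j$ be the unit eigenvector for $2/L_j$. It takes opposite constant values on the two ends of the $j$-th cylinder. Changing $L$ perturbs $R$ by a smoothing operator, so ratios of the determinants $\det'R$ are Fredholm determinants.

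Suppose that $R\geq\beta\,\phi\otimes\phi$ with $\beta>0$. Adding $(\beta'-\beta)\,\phi\otimes\phi$ multiplies the determinant by $1+(\beta'-\beta)(R^{-1}\phi,\phi)$, which lies between $1$ and $\beta'/\beta$. Since $\sum_{k\geq1}\log\coth(k/2m)=O(m)$, we may put $L_j=1$ in all non-zero modes at the cost of a factor $\exp O(A)$.

What remains is an operator $R(\beta)=R_0+\sum\beta_j\phi_j\otimes\phi_j$, with $R_0\geq0$ and $\beta_j=2/L_j$. Put $\Phi(\beta)=\det\bigl(R(\beta)R(2,\dots,2)^{-1}\bigr)$. Using Lemma \ref{lthick} for $Y(1)$, we get
$$\cF(Y(L))=-\sum_j\frac{L_j}{6m_j}+\log P(L)+O(A),$$
where
$$P(L)=\Phi(2/L)\prod_jL_j=\sum_Ip_I\prod_{j\in I}L_j.$$
The polynomial $\Phi$ has degree at most $1$ in each variable and is non-negative for $\beta\geq0$. So its coefficients are non-negative, and $p_I\geq0$. Also $\sum p_I=1$.

Let $\beta^I$ have coordinates $0$ on $I$ and $2$ elsewhere, so that $\Phi(\beta^I)=\sum_{I'\supset I}p_{I'}$. Let $Y_I$ be $Y(1)$ with the cylinders in $I$ removed. If $Y_I$ is disconnected, its locally constant functions give a kernel of $R(\beta^I)$, and so $p_I=0$. This proves the required upper bound for $P$.

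For the lower bound it suffices to show that $p_I\geq\exp(-O(A))$ whenever $I$ is maximal with $Y_I$ connected. For such $I$,
$$p_I=\Phi(\beta^I)=\det(1+2G)^{-1},\qquad G=\bigl((R(\beta^I)^{-1}\phi_i,\phi_j)\bigr)_{i,j\in I}.$$
The eigenvalues of $G$ are the non-zero eigenvalues of the form $\sum_{j\in I}(\varphi,\phi_j)^2$ relative to the form $(R(\beta^I)\varphi,\varphi)$. Both forms are unchanged when a constant is added to $\varphi$. Extend $\varphi$ harmonically to the pieces of $Y_I$. Then
$$(R(\beta^I)\varphi,\varphi)\geq\int_{Y_I}|\nabla\varphi|^2,\qquad
\sum_{j\in I}(\varphi,\phi_j)^2\leq\int_{\partial Y_I}\varphi^2\leq\int_{Y_I}\bigl(2\varphi^2+|\nabla\varphi|^2\bigr),$$
the last step being the trace inequality on the collars. By the minimax principle, the $k$-th largest eigenvalue of $G$ is at most $1+2/\sigma_k$, where $\sigma_k$ is the $k$-th non-zero Neumann eigenvalue of $Y_I$. These are among the eigenvalues of the double of $Y_I$. Lemma \ref{lthick}, applied to the double, gives $\log\det(1+2G)=O(A)$.
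\end{proof}

\begin{proof}[Proof of Theorem \ref{inf}]
We construct smooth conformal metrics on $X$ and $C$ to which Lemma \ref{lcyl} applies. In a cusp, the hyperbolic metric is $r^{-2}(dr^2+d\theta^2)$, where $q=\exp(-r+i\theta)$. On each side of a short geodesic it is
$$\left(\frac{\pi/L_\gamma}{\sin(\pi r/L_\gamma)}\right)^2(dr^2+d\theta^2),\qquad r\leq L_\gamma/2.$$
Here $\theta\in\R/2\pi\Z$ and $L_\gamma>39$. By the collar lemma, the regions $r\geq10$ are embedded and disjoint. Using a fixed cutoff function on $10\leq r\leq11$, change the conformal factor so that the metric is $dr^2+d\theta^2$ for $r\geq11$. Pull this metric back to $C\setminus S$.

On both curves, replace the part $r\geq12$ of each end by a cap. For an end of circumference $2\pi m$, the cap is
$$ds^2+b(s)^2d\theta^2,\qquad0\leq s\leq\log m+3.$$
We take $b(s)=s$ for $s\leq1/2$ and $b(s)=m$ for $s\geq\log m+2$. For $s\geq1/2$ we require that $b(s)\asymp\exp s$ and that the derivatives of $\log b$ be bounded uniformly in $m$. The cap has area $O(m)$. Its conformal coordinate $w$, with $|w|=1$ on the boundary, satisfies $\|dw\|\asymp1$ at the centre. We attach it by $w^m=\exp(12)\,q$, so the complex structure is unchanged.

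The parts $r\geq12$ of the collars lift to cylinders of length $L_\gamma-24$ and circumferences $2\pi m$, where $m$ runs over the cycle lengths of the monodromy along $\gamma$. After these cylinders are shortened to length $1$, the surfaces $C$ and $X$ have bounded geometry, with areas $O(\chi d)$ and $O(\chi)$. Lemma \ref{lcyl} gives
\begin{equation}\label{FF}
6\cF(C)-6d\,\cF(X)=\sum_\gamma c_\gamma L_\gamma+6\Lambda(C)-6d\,\Lambda(X)+O(\chi d).
\end{equation}

It remains to estimate the norms of \eqref{adj} and \eqref{pull}. Give $\Omega_X$ the metric that agrees with that of $\omega_X$ outside the caps and has $\|dq/q\|=1$ on them. Give $\Omega_C$ its pullback. The isomorphisms of pairings in \eqref{pull} are then isometries.

The induced metric on $\cO(S)=\Omega_C\otimes\omega_C^{-1}$ has $\|1\|=1$ outside the caps and $\|1\|=b/m$ on them. For a hermitian line bundle $H$, the restriction isomorphism $\langle H,\cO(S)\rangle\cong\bigotimes H_x$ has logarithmic norm $\pm\int\log\|1\|\,c_1(H)$. For $H=\Omega_C$ this vanishes, since $\Omega_C$ is flat on the caps. For $H=\omega_C$, each cap contributes
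$$O\Bigl(\int|\log(b/m)|\,b\,ds\Bigr)=O(m).$$
The residue at the centre of the cap contributes $O(\log m)$, and the isomorphism $\psi_i\cong\psi_x^m$ contributes $O(m)$. The total is $O(nd)=O(\chi d)$. The same estimates hold on $X$, with $m=1$. By (M2),
$$\log\|\tau_f\|=6\cF(C)-6d\,\cF(X)+O(\chi d),$$
and \eqref{FF} completes the proof.
\end{proof}

\subsection{Relations between the arithmetic divisors}

Let $\mathfrak H$ be a normal stack of finite type, flat over $\Z$, whose generic fibre is the normalization of $\Hb_{g,d}$. Assume that the stable curves $(C,S)$ and $(\Pl,Z)$ extend over $\mathfrak H$. One such stack is the normalized closure of the Hurwitz space in the stack of stable maps \cite{AO}.

Let $D_k\subset\Mb_{0,n}$ be the divisor where $k$ of the points split off. On the generic fibre, take the part of its pullback, with multiplicities, on which the ramification type over the node is $\mu$. Denote the closure of this part by $D_{k,\mu}$. Over $\C$, its image in $\Hb_{g,d}$ is $\prod m_j\cdot\delta_\mu^{(k)}$; see \cite[Section 3]{GK}.

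\begin{corollary}
Up to rational equivalence, with coefficients in $\Q$, we have on $\mathfrak H$
$$\lambda=\sum_{k,\mu}\left(\frac{k(n-k)}{8(n-1)}-\frac{c(\mu)}{12}\right)D_{k,\mu}+\sum_Vw_VV.$$
Here $V$ runs over the components of the closed fibres, and
$$w_V=\sum_\gamma\left(\frac{k_\gamma(n-k_\gamma)}{8(n-1)}-\frac{c_\gamma}{12}\right)L_\gamma+\frac{W}{12}.$$
The right-hand side is computed for the generic cover and the valuation $\ord_V$, and $k_\gamma$ is the number of legs on one side of $\gamma$.
\end{corollary}

\begin{proof}
The tau function is a rational section of $12\lambda-\frac32\sum\psi_i$. Its divisor is found by applying Theorem \ref{fin} at the points of codimension one. At points of characteristic $0$ we have $W=0$. It remains to use the relation $\sum\psi_i=\sum_k\frac{k(n-k)}{n-1}D_k$ on $\Mb_{0,n}$ (see \cite[Section 2]{GK}). This relation holds over $\Z$ because the fibres of $\Mb_{0,n}$ are integral.
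\end{proof}

Over $\C$ this is \eqref{kkz}. The proof also identifies $\tau_f$. The product of $\tau_f^{2(n-1)}$ with $\prod_i dz_i^{3(n-1)}\prod_{i<j}(z_i-z_j)^{-6}$ has the same divisor as the section $\eta$ of \cite{KKZ}. Hence $\tau_f^2$ is their tau function, up to a constant factor.

Now let $f$ be an arbitrary cover over a number field $K$. At a place $v$ above $p$, normalize $v(p)=1$ and put
$$n_v=\frac{[K_v:\Q_p]\log p}{[K:\Q]},\qquad B_v=\sum_\gamma c_\gamma L_\gamma.$$
At an infinite place put
$$n_v=\frac{[K_v:\R]}{[K:\Q]},\qquad B_v=\sum_\gamma c_\gamma L_\gamma+6\Lambda(C)-6d\,\Lambda(X).$$
Denote by $h_F$ and $\widehat\psi_i$ the arithmetic degrees of $\lambda$ and $\psi_i$ on the stable models, divided by $[K:\Q]$. Thus $h_F$ is the stable Faltings height.

\begin{theorem}\label{glob}
For every cover over a number field,
$$12\,h_F(C)-12d\,h_F(X)=\sum_{i=1}^nc_i\widehat\psi_i-\sum_vn_vB_v+E(f),$$
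where
$$E(f)=\sum_{p\leq d}\ \sum_{v\mid p}n_vW_v(f)+O(\chi d).$$
In particular,
$$|E(f)|\leq\tfrac{13}2\,\chi d\,\log{\rm lcm}(1,\dots,d)+O(\chi d)=O(\chi d^2).$$
\end{theorem}

\begin{proof}
Compute the arithmetic degree of $\cL_f$ from the section $\tau_f$, using Theorems \ref{fin} and \ref{inf}. For $v\mid p$ we have $\max_{m\leq d}v(m)=\lfloor\log_pd\rfloor$. Finally,
$$\sum_p\lfloor\log_pd\rfloor\log p=\log{\rm lcm}(1,\dots,d)=O(d).\qedhere$$
\end{proof}

\begin{remark}
For $X=\Pl$ the numbers $\widehat\psi_i$ are elementary. Send $z_i$ to $\infty$, and let $\rho_v=\max_{j,k\neq i}|z_j-z_k|_v$. At a finite place, $\|d(1/z)\|^{-1}=\rho_v$. At an infinite place it lies between $\rho_v/16$ and $\rho_v$. This follows from the Schwarz lemma, by comparison with a twice punctured plane and with the exterior of a disc. So $\widehat\psi_i$ differs by at most $\log16$ from the Weil height of the projective point $(z_j-z_k)_{j,k\neq i}$.
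\end{remark}

\subsection{The wild term for simple covers}

We now show that the corrections to \eqref{kkz} do occur, and have the order of magnitude allowed above.

\begin{theorem}\label{sharp}
Fix $g\geq0$ and $d\geq3$, and consider simple covers of genus $g$ and degree $d$, with $n=2g+2d-2$.\\
(i) The function $W$ is constant on the covers over $\overline\Q_p$ if and only if $p>d$.\\
(ii) If $d\geq12$ and $p\leq d/2$, then on these covers, with $v(p)=1$,
$$\tfrac1{64}\,nd\lfloor\log_pd\rfloor\leq\sup W-\inf W\leq10\,nd\lfloor\log_pd\rfloor.$$
(iii) If $d$ exceeds an absolute constant, then $\sup E-\inf E\asymp nd^2$ on the covers over $\overline\Q$.\\
(iv) If $3\leq p\leq d-2$, then $W\neq0$ for some cover over a valued field of characteristic $p$.
\end{theorem}

Thus no rescaling of the tau function removes the wild term at any $p\leq d$. Nor does any additive constant depending on $(g,d)$ reduce the order of the error in Theorem \ref{glob}.

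The examples are assembled from the polynomials
$$f_m(x)=mx^{m-1}-(m-1)x^m,\qquad m\geq2,\qquad Z=\{0,1,\infty\}.$$
The cover $f_m$ has type $[m-1,1]$ over $0$ and type $[m]$ over $\infty$. Its only ramification over $1$ is a simple critical point at $x=1$.

\begin{lemma}\label{lw}
Over $\overline\Q_p$ we have $W(f_m)=w(m)$, where
$$w(m)=\left(\frac32-\frac{m^2}{m-1}\right)v(m)+\left(\frac32+\frac{(m-1)^2}m\right)v(m-1)+\frac52\,v(2).$$
In particular, $w(2)=0$ for every $p$.
\end{lemma}

\begin{proof}
If $p\nmid m(m-1)$, the reduction is separable of degree $m$, and both sides vanish. Otherwise let $q$ be the one of $m$ and $m-1$ that is divisible by $p$, and put $\nu=v(q)$. Then $f_m$ reduces to $x^q$. The vertex $o$ on whose component $x$ is a coordinate carries a leg of index $q$. So $u(o)=\nu$ and $\cD=q\nu$. Since $T$ has no edges, \eqref{energy} and \eqref{ord} give
\begin{equation}\label{W3}
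W=2q\nu+\int_\Gamma(1-u'^2)-\sum_x\frac{t_x}{e_x}.
\end{equation}

Counted with multiplicity, $q$ roots of $f_m=1$ are units. Consider an edge leading from $o$ towards $k$ of them. Put $\delta=1$ if the double root $x=1$ is among these, and $\delta=0$ otherwise. On this edge $t'=k$. Counting the zeros and poles of $df_m/(f_m-1)$ gives $u'=1+\delta-k$. The sum of $1/e_x$ beyond the edge is $k-\frac32\delta$. Hence these edges and roots contribute to \eqref{W3}
$$\int\Bigl(1-u'^2-k\bigl(k-\tfrac32\delta\bigr)\Bigr)=\int\bigl(2k-\tfrac32\delta\bigr)u'
=\tfrac52\,v(2)-\bigl(2q-\tfrac32\bigr)\nu.$$
The last equality holds because $u$ changes by $v(e_x)-\nu$ between $o$ and $a_x$.

If $q=m$, one edge remains. It has length $\nu$ and slope $u'=-1$. Its end carries the points $0$ and $m/(m-1)$, both with $t_x=m\nu$. The contribution is $-m^2\nu/(m-1)$.

If $q=m-1$, an edge of length $\nu$ with $u'=-1$ leads to the vertex carrying $\infty$, and $t_\infty=q\nu$. From there, an edge of length $q\nu$ with $u'=0$ leads to the vertex carrying $m/(m-1)$ and the last root of $f_m=1$, both with $t_x=0$. The contribution is $q\nu-q\nu/m=(m-1)^2\nu/m$.

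Adding up proves the formula.
\end{proof}

For a disconnected cover, we define $\ord\tau$ and $W$ by summing over its components.

\begin{lemma}\label{lglue}
Let $f'$ and $f''$ be possibly disconnected covers of $\Pl$ of degree $d$, with $\infty\in Z'$ and $0\in Z''$. Fix a bijection between the fibres over these two points that preserves ramification indices. If $v(\varpi)$ is large, they can be glued to a cover $f$ with $Z=\varpi(Z'\setminus\infty)\cup(Z''\setminus0)$, and
$$W(f)=W(f')+W(f'').$$
\end{lemma}

\begin{proof}
Over small discs around the two points, both covers are disjoint unions of maps $\zeta\mapsto\zeta^m$. So $\varpi f'$ and $f''$ are isomorphic over a suitable annulus, compatibly with the bijection. Glue them there. The result is algebraic by rigid GAGA.

The graphs of $f$ are obtained by joining the corresponding legs, and $\kappa_a$, $\kappa'_a$, $u(a)$ do not change. Let $L$ be the length of the new edge of $T$. Two legs $x',x''$ of index $m$ join to form an edge of length $(L-t_{x'}-t_{x''})/m$. By \eqref{ord},
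$$\ord\tau_f=\ord\tau_{f'}+\ord\tau_{f''}-c(\mu)L,$$
where $\mu$ is the common ramification type. For large $L$, this is also the type at the midpoint of the new edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
A {\em path} is a sequence $j_0,\dots,j_n$ in $\{1,\dots,d\}$ with steps $\pm1$ and $j_0=j_n=1$. Put $m_s=\max(j_{s-1},j_s)$. For $2\leq s\leq n-1$, take $f_{m_s}$ if the $s$-th step goes up and $1/f_{m_s}$ if it goes down. Add $d-m_s$ trivial sheets. This piece has type $[j_{s-1},1,\dots,1]$ over $0$ and type $[j_s,1,\dots,1]$ over $\infty$.

Glue the pieces in a chain by Lemma \ref{lglue}. Since $j_1=j_{n-1}=2$, the result has $n$ simple branch points. At each upward step, let the distinguished cycle absorb a sheet not used before, as long as one exists. There are $g+d-2\geq d-2$ upward steps among the pieces, so the cover is connected. It has genus $g$, and since $w(2)=0$,
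\begin{equation}\label{path}
W=\sum_{s=1}^nw(m_s).
\end{equation}
The construction depends analytically on the branch points, which are \'etale coordinates on the Hurwitz scheme. So \eqref{path} holds on a non-empty $p$-adic open set.

(i) For $p>d$ we have $W=0$ by Theorem \ref{fin}. Let $p\leq d$. The path alternating between $1$ and $2$ gives $W=0$. Put $m=\max(p,3)$, and take the path that climbs to $m$, alternates between $m-1$ and $m$, and descends. We have $w(j)=0$ for $j<m$, so this path gives $W=2(g+d-m+1)\,w(m)$. Here $w(m)=\frac32-\frac{p^2}{p-1}$ for odd $p$, and $w(m)=\frac{16}3$ for $p=2$. Both are non-zero.

(ii) The upper bound follows from \eqref{bound}. Let $q$ be the largest power of $p$ not exceeding $d/2$, and let $m$ be its largest multiple not exceeding $d/2$. Then $m>d/4$, so $m\geq4$, and $v(m)\geq\frac12\lfloor\log_pd\rfloor$. By Lemma \ref{lw},
$$-w(m)\geq(m-3)\,v(m)\geq\frac d{32}\lfloor\log_pd\rfloor.$$
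Start with the straight climb to $m$ followed by the straight descent. The remaining $g+d-m\geq n/4$ pairs of steps can all be inserted between $m-1$ and $m$, or all between $1$ and $2$. The two values of $W$ differ by $2(g+d-m)|w(m)|$, which gives the lower bound.

(iii) We use the following theorem of Moret-Bailly \cite[Th\'eor\`eme 1.3]{MB2}. Let $H$ be a smooth geometrically irreducible variety over $\Q$. For finitely many primes $p$, let $U_p\subset H(K_p)$ be a non-empty Galois-stable open set, where $K_p/\Q_p$ is finite Galois. Then $H$ has an algebraic point all of whose $p$-adic conjugates lie in $U_p$, for each of these $p$.

The Hurwitz scheme of simple covers is smooth, and it is geometrically irreducible by the theorem of Clebsch and Hurwitz. Since $W$ is Galois invariant, we can prescribe one value \eqref{path} for each $p\leq d$, at all places above $p$ at once. Choose two covers in this way. For $p\leq d/2$, give the first cover the larger and the second cover the smaller of the two values in (ii). For $d/2<p\leq d$, give them equal values. By Theorem \ref{glob}, their errors $E$ differ by at least
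$$\frac{nd}{64}\sum_{p\leq d/2}\log p-O(nd)\gg nd^2.$$
The opposite inequality is part of Theorem \ref{glob}.

(iv) Over $\overline{\mathbb F}_p((\varpi))$, with $v(\varpi)=1$, take
$$Q(x)=\varpi x^{p+1}+x^p+\tfrac12\varpi x^2.$$
Its finite critical points are the $p$ roots $x_i$ of $x^p+x$. The critical values are distinct modulo $\varpi$, so $T$ has no edges. We have
$$Q(x_i+\zeta)-Q(x_i)=\varpi\zeta^{p+1}+(1+\varpi x_i)\zeta^p+\tfrac12\varpi\zeta^2,$$
from which $\Gamma$ can be read off. The central vertex has $\kappa=p-1$, $\kappa'=p(p-1)$ and $u=1$. From it start $p$ edges of length $1/(p-2)$. Each ends at a vertex with one leg of index $2$ and $p-2$ legs of index $1$, all with $t_x=p/(p-2)$. One more edge, of length $1$, leads to the vertex carrying $\infty$, and $t_\infty=p$. From there an edge of length $p$ leads to the remaining $p$ legs, which have $t_x=0$. At all non-central vertices $u=0$. By \eqref{ord},
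$$W(Q)=p^2-1-\frac{p^2(p-\frac32)}{p-2}-\frac p{p+1}+\frac p{p-2}+1+p=\frac{p(p-1)}{2(p+1)}.$$
Now glue $Q$, then $g+d-1-p$ copies of the pair $f_{p+2},1/f_{p+2}$, and then $1/Q$, adding and absorbing trivial sheets as before. The middle pieces are tame and defined over $\mathbb F_p$, so they have $W=0$. The result is a simple cover of genus $g$ and degree $d$ with $W=p(p-1)/(p+1)$.
\end{proof}

The smallest case, $g=0$ and $d=3$, allows a direct check. The Hurwitz curve is rational, with branch map
$$z=\frac{\alpha^3(\alpha+2)}{2\alpha+1},\qquad z-1=\frac{(\alpha+1)^3(\alpha-1)}{2\alpha+1}.$$
Since $\frac32\sum\psi_i=2D_2$ on $\Mb_{0,4}$, we have $\ord\tau=v(G(\alpha))-2|T|$ for a rational function $G$. Its divisor in characteristic $0$ forces
$$G={\rm const}\cdot\left(\frac{(\alpha+2)(\alpha-1)(2\alpha+1)}{\alpha(\alpha+1)}\right)^2.$$
Substituting into \eqref{main}, we find that the value of $W$ near $\alpha=0$ (type $[3]$) minus its value near $\alpha=1$ (type $[1^3]$) is $\frac{32}3v(2)-6v(3)$. This equals $2w(3)$, as \eqref{path} predicts for the paths $1,2,3,2,1$ and $1,2,1,2,1$.

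\end{document}
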